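\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}

\mdfdefinestyle{proof}{bottomline=false,rightline=false,topline=false,linewidth=2pt,
frametitle=Proof,innerleftmargin=5pt,subtitleaboveline=true,subtitleaboveskip=5pt,subtitlebelowskip=2pt}

\title{Rotating Polynomial Networks into Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Klukowski proved that a random one-hidden-layer network with $n$ neurons and a polynomial activation lies within $C/\sqrt{n}$ of a Gaussian process in 2-Wasserstein distance, with an explicit $C$. We give a short proof, with a slightly smaller constant, by writing down a coupling. The neurons move along an ordinary differential equation that preserves their law. After time $\pi/2$ the network equals a Gaussian process chosen in advance, up to the error in a law of large numbers. The proof needs no Stein kernels, diffusion semigroups, transport inequalities or central limit theorems.
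\end{abstract}

\section{Introduction}

Fix a dimension $d \geq 2$ and an activation $\phi : \mathbb{R} \to \mathbb{R}$. The object of this paper is the random network of width $n$
\begin{equation*}
\Pn(x) = \tfrac{1}{\sqrt{n}} \sum_{i=1}^n s_i \, \phi \left( \tfrac{w_i \cdot x}{\sqrt{d}} \right), \qquad x \in \sqrt{d} S^{d-1}.
\end{equation*}
The outer weights $s_i$ are copies of a real random variable $s$, the inner weights $w_i$ are uniform on $\sqrt{d} S^{d-1}$, and all of them are independent.

Neal~\cite{Neal} observed that wide networks are approximately Gaussian. Eldan, Mikulincer and Schramm~\cite{EMS} gave the first rate in a functional metric, of order $n^{-1/6}$ for polynomial $\phi$ and Gaussian inner weights. For the model above, Klukowski~\cite{Klukowski} reached $n^{-1/2}$ in 2-Wasserstein distance. His proof constructs a Stein kernel for the vector of spherical harmonics and computes its norm with rotation generators and Gegenbauer polynomials. It then converts this norm into a distance through a non-isotropic version of an inequality of Ledoux, Nourdin and Peccati~\cite{LNP}, proved along the Ornstein--Uhlenbeck semigroup. The later functional results~\cite{CMSV,FHMNP,WAG} assume Gaussian weights. The rate $n^{-1/2}$ can also be read off from general Wasserstein central limit theorems, due to Bonis~\cite{Bonis} and to Fang, Su, Wang and Wang~\cite{FSWW}, which rest on transport inequalities and Hermite expansions. Applied directly, the sharper of these gives a squared constant that grows like $(\deg \phi)^{d-1}$, whereas~\cite{Klukowski} has $(\deg \phi)^{d-2}$.

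We keep from~\cite{Klukowski} the expansion in spherical harmonics and the idea of using their gradients as vector fields; such gradients also appear in Meckes's work on eigenfunctions~\cite{Meckes}. We replace the Stein kernel and the transport inequality by one differential equation. Equations of its type, in which auxiliary Gaussian variables drive a system while preserving its law, are the thermostats of molecular dynamics~\cite{Hoover,KBB}. We recall a stationary flow with an auxiliary Gaussian also being used for sampling in~\cite{OpenAI}, though we have not checked that account. Integrating over a quarter turn is the device of Maurey and Pisier~\cite{Pisier}. Our contribution is to combine these into a coupling for the central limit theorem, which we have not seen done before.

\textbf{Organization:} Notation and an overview complete this section. Section~\ref{sec_harmonic} writes the network and its limit in a common basis, and section~\ref{sec_polynomial} proves the theorem. Section~\ref{sec_lipschitz} draws a consequence for Lipschitz activations.

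\subsection{Notation}

Integrals $\int dx$ are over $\sqrt{d} S^{d-1}$ with the uniform probability measure, and $x_1, x_2$ are the first two coordinates of $x$. For random functions we put
\begin{equation*}
\lVert f \rVert_2^2 = \E \int f(x)^2 \, dx, \qquad\qquad \W_2(f, h) = \inf_{\text{couplings}} \lVert f - h \rVert_2 .
\end{equation*}
We rescale the inner weights to $\theta_i = w_i / \sqrt{d}$, and let $\theta$ be a generic uniform point of the unit sphere $S^{d-1}$. The symbols $\nabla$ and $\Delta$ denote the gradient and Laplacian of that sphere, so that
\begin{equation}\label{eq_green}
\E_\theta [ \nabla f \cdot \nabla h ] = \E_\theta [ f \cdot (-\Delta h) ] .
\end{equation}
A neuron, as a function of its weight, is $\phi_x(\theta) = \phi(\theta \cdot x)$.

\subsection{Overview of results and main ideas}

\textbf{Theorem~\ref{thm_main}} (simplified)\textbf{.} \textit{If $\E[s^2] = 1$, $\E[s^4] < \infty$ and $\phi$ is a centred polynomial, then $\W_2(\Pn, \G) \leq C / \sqrt{n}$, where $\G$ is the centred Gaussian process with the covariance of $\Pn$.}

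\medskip

The full statement contains Theorem 1 of~\cite{Klukowski}, including its constant. To see where the proof comes from, take $\G$ independent of $\Pn$ and consider the rotation
\begin{equation*}
\dot{\mathcal{P}}_n = \G, \qquad\qquad \dot{\G} = -\Pn .
\end{equation*}
In time $\pi/2$ it carries $\Pn$ to the initial value of $\G$. If $\Pn$ were Gaussian, it would also preserve the law of the pair. For a true network we keep the second equation, and move the neurons so that the law of the pair is preserved \emph{exactly}. The first equation then holds approximately: $\dot{\mathcal{P}}_n$ is an average of $n$ conditionally independent terms with mean $\G$. The standard deviation of this average bounds the Wasserstein distance.

Besides~\eqref{eq_green} we quote two textbook facts. One is the spectrum of the sphere, recalled below. The other is Liouville's theorem~\cite[Chapter 16]{Lee}: if $V$ is a smooth vector field on a Riemannian manifold whose trajectories exist for all time, and $\rho$ is a smooth density with $\operatorname{div}(\rho V) = 0$, then the flow of $V$ preserves the measure with density $\rho$.

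\section{Harmonic decomposition}\label{sec_harmonic}

The polynomials of degree at most $k$ on $S^{d-1}$ with mean zero have an orthonormal basis $Y_1, \dots, Y_D$ satisfying $-\Delta Y_j = \lambda_j Y_j$. The eigenvalues are $l(l + d - 2)$ for $1 \leq l \leq k$, with multiplicities
\begin{equation*}
m_l = \binom{l + d - 2}{d - 2} + \binom{l + d - 3}{d - 2} ;
\end{equation*}
see~\cite[Chapters 2 and 3]{AH}. Let $\phi$ be a polynomial of degree at most $k$ with $\int \phi(x_1) \, dx = 0$. Then each $\phi_x$ has mean zero, so $\phi_x = \sum_j c_j(x) Y_j$ for some coefficients $c_j(x)$. Hence
\begin{equation*}
\Pn(x) = \sum_{j=1}^D Z_j \, c_j(x) \qquad\text{where}\qquad Z_j = \tfrac{1}{\sqrt{n}} \sum_{i=1}^n s_i Y_j(\theta_i) .
\end{equation*}
Take $g \sim \mathcal{N}(0, I_D)$ independent of the weights, and define
\begin{equation}\label{eq_gp}
\G(x) = \sum_{j=1}^D g_j \, c_j(x) .
\end{equation}
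This is a centred Gaussian process with covariance $\E_\theta[\phi_x \phi_{x'}]$. In particular its law does not depend on $n$.

\section{Polynomial networks}\label{sec_polynomial}

\begin{theorem}\label{thm_main}
Let $\E[s^2] = 1$, and let $\phi$ be a polynomial of degree at most $k$ with $\int \phi(x_1) \, dx = 0$. For every $n$, the Gaussian process~\eqref{eq_gp} satisfies
\begin{equation}\label{eq_main}
n \, \W_2(\Pn, \G)^2 \ \leq \ \E[s^4] \, K \Lambda_k \ \leq \ \frac{6 d (d + k)^{d-2}}{(d-1)!} \, \E[s^4] \, \E \big[ \phi'(\mathcal{N}(0,1))^2 \big],
\end{equation}
where
\begin{equation*}
K = \int \phi'(x_1)^2 x_2^2 \, dx, \qquad\qquad \Lambda_k = \sum_{j=1}^D \frac{1}{\lambda_j} = \sum_{l=1}^k \frac{m_l}{l(l + d - 2)} .
\end{equation*}
\end{theorem}

The constant $C^2$ of~\cite[Theorem 1]{Klukowski} is the right side of~\eqref{eq_main} plus the non-negative term $\operatorname{var}[s^2] \int \phi(x_1)^2 dx$, so that theorem follows.\footnote{The condition $d \geq 2$ is implicit in~\cite{Klukowski}, where the proof divides by $d - 1$. It is necessary. Take $d = n = 1$, $s = \pm 1$ and $\phi(y) = y + \varepsilon y^k$ with $k$ odd. The network is a random sign times $(1 + \varepsilon) x$, which stays a fixed distance from all Gaussian processes, while $C^2 \to 6/(k+1)$ as $\varepsilon \to 0$.} The product $K \Lambda_k$ also occurs in~\cite{Klukowski}, in other notation, as the bound on a Stein discrepancy.

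\textbf{Idea of proof:} On its own, the motion $\dot{g} = -Z$ would distort the Gaussian density at the rate $g \cdot Z$. This rate is a sum of one term per neuron. Each neuron cancels its own term by following the gradient of the solution $u$ of $-\Delta u = \sum_j g_j Y_j$.

\begin{mdframed}[style=proof]

\mdfsubtitle{THE FLOW}

We may assume $\E[s^4] < \infty$. Put $u = \sum_j g_j Y_j / \lambda_j$. Start from the random $(\theta_1, \dots, \theta_n, g)$, hold the $s_i$ fixed, and solve
\begin{equation}\label{eq_flow}
\dot{\theta}_i = \tfrac{s_i}{\sqrt{n}} \nabla u(\theta_i), \qquad\qquad \dot{g}_j = -Z_j ,
\end{equation}
where $u$ and $Z$ are computed from the current state. This is a smooth vector field $V$ on $(S^{d-1})^n \times \mathbb{R}^D$. Its trajectories exist for all time, since the spheres are compact and $\dot{g}$ is bounded. Given the $s_i$, the initial state has density $\rho \propto e^{-\lvert g \rvert^2 / 2}$. As $Z$ does not depend on $g$ and $\Delta u = -\sum_j g_j Y_j$,
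\begin{equation*}
\frac{\operatorname{div}(\rho V)}{\rho} = \sum_i \tfrac{s_i}{\sqrt{n}} \Delta u(\theta_i) + \sum_j g_j Z_j = - g \cdot Z + g \cdot Z = 0 .
\end{equation*}
By Liouville's theorem, the joint law of all the $s_i$, $\theta_i$ and $g_j$ is the same at every time.

\mdfsubtitle{A QUARTER TURN}

Along the flow we have $\dot{\G} = -\Pn$ and, by the chain rule, $\dot{\mathcal{P}}_n = \G + \Rem$, where
\begin{equation}\label{eq_remainder}
\Rem(x) = \frac{1}{n} \sum_{i=1}^n s_i^2 \, \nabla \phi_x(\theta_i) \cdot \nabla u(\theta_i) \ - \ \G(x) .
\end{equation}
Write the time as a superscript. The two equations give $\frac{d}{dt} \big( \sin t \ \Pn^t + \cos t \ \G^t \big) = \sin t \ \Rem^t$, and therefore
\begin{equation}\label{eq_turn}
\Pn^{\pi/2} - \G^0 = \int_0^{\pi/2} \sin t \ \Rem^t \, dt .
\end{equation}
Since the law of the state is constant, $\Pn^{\pi/2}$ is a copy of $\Pn$ and every $\Rem^t$ is a copy of $\Rem$. Minkowski's inequality and $\int_0^{\pi/2} \sin t \, dt = 1$ now yield
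\begin{equation*}
\W_2(\Pn, \G) \leq \big\lVert \Pn^{\pi/2} - \G^0 \big\rVert_2 \leq \lVert \Rem \rVert_2 .
\end{equation*}

\mdfsubtitle{VARIANCE OF THE REMAINDER}

Given $g$, the $n$ summands in~\eqref{eq_remainder} are independent and identically distributed. By $\E[s^2] = 1$ and~\eqref{eq_green}, their mean is
\begin{equation*}
\E_\theta [ \nabla \phi_x \cdot \nabla u ] = \E_\theta \Big[ \phi_x \sum_j g_j Y_j \Big] = \G(x) .
\end{equation*}
Bounding their variance by their second moment, we get $n \, \E [\Rem(x)^2] \leq \E[s^4] \, \E \big[ (\nabla \phi_x(\theta) \cdot \nabla u(\theta))^2 \big]$.

It remains to integrate over $x$. For any vector $v$ tangent to the sphere at $\theta$, an orthogonal map takes $\theta$ to $e_1$ and $v$ to $\lvert v \rvert e_2$, so
\begin{equation*}
\int (\nabla \phi_x(\theta) \cdot v)^2 \, dx = \int \phi'(\theta \cdot x)^2 (v \cdot x)^2 \, dx = K \lvert v \rvert^2 .
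\end{equation*}
Take $v = \nabla u(\theta)$. By~\eqref{eq_green}, $\E \lvert \nabla u(\theta) \rvert^2 = \E \sum_j g_j^2 / \lambda_j = \Lambda_k$. Thus $n \lVert \Rem \rVert_2^2 \leq \E[s^4] K \Lambda_k$, which proves the first inequality in~\eqref{eq_main}.

\mdfsubtitle{THE CONSTANT}

Given $x_1 = y$, the mean of $x_2^2$ is $\frac{d - y^2}{d - 1}$. Multiplying it by the density of $x_1$ on $(-\sqrt{d}, \sqrt{d})$ gives
\begin{equation*}
\frac{d}{d-1} \cdot \frac{\Gamma(\frac{d}{2})}{\Gamma(\frac{d-1}{2}) \sqrt{\pi d}} \Big( 1 - \frac{y^2}{d} \Big)^{\frac{d-1}{2}} \ \leq \ \sqrt{\frac{e d}{d-1}} \cdot \frac{e^{-y^2/2}}{\sqrt{2 \pi}} .
\end{equation*}
Here we used $\Gamma(a + \frac12) \leq \sqrt{a} \, \Gamma(a)$ with $a = \frac{d-1}{2}$, and $(1 - \frac{y^2}{d})^{\frac{d-1}{2}} \leq e^{-\frac{y^2}{2} + \frac{y^2}{2d}} \leq \sqrt{e} \, e^{-\frac{y^2}{2}}$. Also $m_l \leq 2 (d+k)^{d-2} / (d-2)!$ and $l(l + d - 2) \geq l^2$. Hence
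\begin{equation*}
K \leq \sqrt{\frac{e d}{d-1}} \ \E \big[ \phi'(\mathcal{N}(0,1))^2 \big], \qquad\qquad \Lambda_k \leq \frac{\pi^2}{3} \cdot \frac{(d-1)(d+k)^{d-2}}{(d-1)!} .
\end{equation*}
The second inequality in~\eqref{eq_main} follows, because $\sqrt{d(d-1)} \leq d$ and $\sqrt{e} \, \pi^2 / 3 < 6$.

\hfill $\square$
\end{mdframed}

\section{Non-polynomial activations}\label{sec_lipschitz}

As in~\cite{EMS,Klukowski}, other activations can be handled by truncation. The first bound in~\eqref{eq_main} suits this well, because truncating in spherical harmonics can only decrease $K$.

\begin{corollary}
Let $\E[s^2] = 1$ and $\E[s^4] < \infty$, and let $\phi$ be 1-Lipschitz with $\int \phi(x_1) \, dx = 0$. For each $n \geq 2$ there is a Gaussian process $\G$ with
\begin{equation*}
\W_2(\Pn, \G) \leq C' \cdot
\begin{cases}
n^{-1/2} & \text{if } d = 2, \\
n^{-1/2} \sqrt{\log n} & \text{if } d = 3, \\
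n^{-1/(d-1)} & \text{if } d \geq 4,
\end{cases}
\end{equation*}
where $C'$ depends only on $d$ and $\E[s^4]$.
\end{corollary}

\begin{mdframed}[style=proof]
Extend $Y_1, \dots, Y_D$ by the harmonics of all higher degrees, and expand $\phi_x = \sum_j c_j(x) Y_j$. Projection onto degrees at most $k$ commutes with orthogonal maps. So it sends $\phi_x$ to $\overline{\phi}_x$, for a single centred polynomial $\overline{\phi}$ of degree at most $k$. We have
\begin{equation*}
\sum_j \lambda_j c_j(x)^2 = \E_\theta \lvert \nabla \phi_x \rvert^2 = (d-1) K(\phi) \leq d - 1 .
\end{equation*}
The terms with $j \leq D$ show that $K(\overline{\phi}) \leq 1$. The remaining terms have $\lambda_j \geq k^2$, so $\sum_{j > D} c_j(x)^2 \leq (d-1)/k^2$. This last sum is the mean squared difference at $x$ between the networks built from $\phi$ and $\overline{\phi}$ with the same weights. Applying theorem~\ref{thm_main} to $\overline{\phi}$ gives
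\begin{equation*}
\W_2(\Pn, \G) \leq \frac{\sqrt{d-1}}{k} + \sqrt{\frac{\E[s^4] \Lambda_k}{n}} .
\end{equation*}
The $l$-th term of $\Lambda_k$ is $O(l^{d-4})$, so in the three cases $\Lambda_k$ is $O(1)$, $O(\log k)$ and $O(k^{d-3})$. Choose $k = \lceil n^{1/(d-1)} \rceil$.

\hfill $\square$
\end{mdframed}

\section{Discussion}

The flow~\eqref{eq_flow} sees the activation only through its degree. For this reason the covariance of the network is never diagonalized or inverted, and small harmonic coefficients of $\phi$ cause no trouble.

The identity~\eqref{eq_turn} holds for each realization, so it can be measured in any norm. This bears on the question in~\cite{Klukowski} about $p$-Wasserstein distances. In the setting of theorem~\ref{thm_main}, let $p \geq 2$ and $\E \lvert s \rvert^{2p} < \infty$. Write $\Rem = \sum_j r_j c_j$, where $r_j$ is the average over $i$ of $s_i^2 \, \nabla Y_j(\theta_i) \cdot \nabla u(\theta_i) - g_j$. Given $g$, these terms are independent, centred, and bounded by a constant times $(1 + s_i^2) \lvert g \rvert$. The Marcinkiewicz--Zygmund inequality gives $\E \lvert r_j \rvert^p = O(n^{-p/2})$, so the same coupling satisfies
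\begin{equation*}
\Big( \E \sup_x \big\lvert \Pn^{\pi/2}(x) - \G^0(x) \big\rvert^p \Big)^{1/p} = O(n^{-1/2}) ,
\end{equation*}
with a constant depending on $p$, $d$, $\phi$ and the law of $s$. This rate can also be deduced from the general theorems in~\cite{Bonis,FSWW}.

The argument does rely on the inner weights being free to move continuously. The outer weights never move and may be discrete, but the proof says nothing about discrete inner weights.

\end{document}
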